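\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sL}{\mathscr L_e}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L^2}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\Con}{\mathsf C}
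\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Stochastic FSI with Navier slip beyond contact]{Global martingale solutions to a stochastic fluid-structure interaction problem with Navier slip: large data and contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a two-dimensional viscous incompressible fluid in a channel whose upper wall is a purely elastic shell with vector-valued displacement. The two media are coupled through the Navier slip condition, and both are forced by multiplicative noise. Martingale solutions were known to exist for as long as the displacement stays small. We prove that they exist for all times, for every embedded initial configuration and all compatible initial velocities of finite energy. The wall may touch itself or the rigid boundary, its parametrization may degenerate, and the fluid domain may break into infinitely many pieces. We also show that contact does occur. The proof rests on a Galerkin scheme with a repulsive barrier and on a compactness theorem for the fluid velocity that remains valid in the presence of contact.
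\end{abstract}

\maketitle

\section{Introduction}

We consider the two-dimensional Navier--Stokes equations in a channel bounded above by a thin elastic wall. The wall moves both longitudinally and transversally and has no viscosity of its own. The fluid slips along it, and a multiplicative noise acts on both media. The deterministic problem was introduced by Muha and \v{C}ani\'c \cite{MC16}, and the stochastic one by Tawri \cite{T24}. The main theorem of \cite{T24} gives a martingale solution when the initial displacement lies in a small ball. That solution is stopped when the displacement leaves a small ball, or when the Jacobian of its harmonic extension falls below a threshold.

Our main result, Theorem \ref{main}, removes both the smallness assumption and the stopping time. {\bf For arbitrary data of finite energy with an embedded initial wall, we construct a martingale solution on the whole half-line $[0,\infty)$, regardless of contact.} Until the first contact it is a solution in the usual sense. Afterwards the wall does not cross itself or the rigid boundary, no fluid is lost, the energy inequality persists, and the momentum balance holds for test functions that act as translations near the contact set. To our knowledge this is new even without noise. We prescribe no law of restitution and make no claim of uniqueness.

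The other existence results with slip and an elastic structure that we know of stop at or before the first contact. They include the work of M\^{\i}ndril\u{a} and Roy \cite{MR26} on shells in three dimensions, and that of \v{C}e\v{s}\'{\i}k, Kampschulte and Schwarzacher \cite{CKS26} on viscoelastic solids. This is a real restriction: Tawri and Ward \cite{TW26} proved finite-time collapse for a related model with transversal displacement, and Lemma \ref{collide} below shows that contact occurs in the present one. Solutions have been continued past contact for rigid bodies (see \cite{SST02}, and \cite{CN17} for slip on the body). For elastic structures with the no-slip condition, this was done by Casanova, Grandmont and Hillairet \cite{CGH21} for a beam that is a graph, and by Kampschulte, Muha and Trifunovi\'c \cite{KMT} for a viscoelastic solid in a compressible fluid, with a defect measure. As in \cite{SST02,CGH21}, our test functions are restricted at the contact set. Large deformations of a beam, without slip and with an energy that forbids total compression, are treated in \cite{KSS}. For other stochastic problems with a moving elastic boundary see \cite{TC23,BMM,CG26}, where solutions are local in time, and \cite{BM26}, where strong transport noise prevents contact with high probability.

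The first difficulty is that large deformations rule out the harmonic ALE map, and contact rules out every ALE map. We therefore work in Eulerian variables. As in \cite{T24} we penalize the constraints, and in the spirit of \cite{CGK,KMT} we add a repulsive barrier that disappears in the limit.

The main difficulty is the strong convergence of the fluid velocity. Layers of the wall that are close to each other could rattle at high frequency and drive oscillating potential flows. To exclude this we cut test functions inside the thin dry gaps between layers. The barrier force has a sign on fields that open such a gap, and this makes certain localized momenta compact in time. (Testing with a separating field is a familiar way to bound contact forces; see \cite{CGK}.) We then show that these momenta determine the velocity. The key fact is that each component of the fluid domain has a $C^1$ boundary outside a set of zero $\frac12$-dimensional Hausdorff measure, while the friction at the wall prevents any flux through a set of this size.

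The last difficulty is that the test functions depend on the random domain. We treat the noise through the H\"older continuous martingale $\int G\,dW$. All test functions can then be constructed path by path, and they need not be adapted.

\section{Problem setup}

\subsection{The deterministic model and a weak formulation}
Let $\sO=(0,L)\times(0,1)$, with coordinates $(z,r)$. Its left, right and bottom sides are $\Gamma_{in}$, $\Gamma_{out}$ and $\Gamma_b$, and its top side $\Gamma$ is identified with $(0,L)$. We set $\Gamma_{io}=\Gamma_{in}\cup\Gamma_{out}$ and $\Sigma=\partial\sO\setminus\Gamma$. The space $H^2_0=H^2_0(0,L)$ consists of $\R^2$-valued functions, which we extend by zero to $\Sigma$. For a displacement $\eta\in H^2_0$ we write
\[
\vp=\mathrm{id}+\eta:\partial\sO\to\R^2,\qquad \gamma_\eta=\vp(\partial\sO),\qquad N=(\partial_z\vp)^\perp\ \text{ on }\Gamma,
\]
where $(a_1,a_2)^\perp=(-a_2,a_1)$. The fluid fills the region $\sO_\eta$ enclosed by $\gamma_\eta$. We denote by $\bn$ its outer unit normal and by $\tau$ the unit tangent, so that $N=|N|\bn$ on the wall.

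\smallskip\noindent{\bf The fluid subproblem.} With $\sigma=-pI+2\nu\bD(u)$, where $\nu>0$ and $\bD$ is the symmetric gradient,
\begin{equation}\label{fluid}
\begin{gathered}
\partial_tu+(u\cdot\nabla)u=\nabla\cdot\sigma+F_u,\qquad \dv u=0\qquad\text{in }\sO_{\eta(t)},\\
p+\tfrac12|u|^2=P_{in/out}(t),\quad u_r=0\ \text{ on }\Gamma_{in/out},\qquad u_r=\partial_ru_z=0\ \text{ on }\Gamma_b.
\end{gathered}
\end{equation}
We assume that $P=(P_{in},P_{out})\in L^1_{loc}([0,\infty))$.

\smallskip\noindent{\bf The structure subproblem.} For a bounded, symmetric, coercive operator $\sL:H^2_0\to H^{-2}$,
\begin{equation}
\partial_t\eta=v,\qquad \partial_tv+\sL\eta=-(\sigma\circ\vp)N+F_\eta\qquad\text{on }\Gamma.
\end{equation}

\noindent{\bf The Navier slip coupling.} For a slip length $\alpha>0$,
\begin{equation}\label{slip}
(u\circ\vp-v)\cdot N=0,\qquad (v-u\circ\vp)\cdot\tau=\alpha\,(\sigma\circ\vp)\bn\cdot\tau\qquad\text{on }\Gamma.
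\end{equation}

\subsection*{Configurations and contact}
For $s,s'\in\partial\sO$ let
\[
\varrho_\eta(s,s')=\frac{|\vp(s)-\vp(s')|}{|s-s'|},\qquad \rho(\eta)=\min_{s,s'}\varrho_\eta(s,s').
\]
Here $\varrho_\eta$ is extended continuously to the diagonal, where it equals $|\partial_z\vp|$ on $\Gamma$ and $1$ on $\Sigma$. We have
\begin{equation}\label{rholip}
|\varrho_\eta-\varrho_{\tilde\eta}|\le C\|\eta-\tilde\eta\|_{C^1}.
\end{equation}
Let $\sA$ be the set of $\eta\in H^2_0$ for which $\rho(\eta)>0$ and the Jordan curve $\vp$ is positively oriented. These are the \emph{embedded} configurations. Let $\overline\sA$ be the set of $\eta\in H^2_0$ that are $C^1$-limits of elements of $\sA$. These are the configurations without interpenetration. For $\eta\in\overline\sA$ the winding number of $\vp$ is $0$ or $1$ off $\gamma_\eta$, and $\sO_\eta$ is the open set on which it is $1$. The \emph{contact set} is
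\[
K(\eta)=\{\vp(s):\ \varrho_\eta(s,s')=0\text{ for some }s'\}.
\]
It consists of the multiple points of $\gamma_\eta$ and the images of the zeros of $\partial_z\vp$, and it is empty exactly when $\eta\in\sA$. For a path $\eta(t)$ that is continuous in $C^1$, the set $K=\{(t,\bx):\bx\in K(\eta(t))\}$ is closed. Away from $K(\eta)$ the domain $\sO_\eta$ is locally Lipschitz, so Korn's inequality and traces are available there.

\subsection*{Weak formulation on the moving domain}
Functions on $\sO_\eta$ are extended by zero, and $(\cdot,\cdot)$ is the inner product of $\bL=L^2(\R^2)\times L^2(0,L)$ or of one of its factors. We abbreviate $L^p(0,T;X)$ to $L^pX$, and similarly for other spaces in time. For $U=(u,v)$ the energy and the dissipation are
\[
E=\tfrac12\|U\|_{\bL}^2+\tfrac12\langle\sL\eta,\eta\rangle,\qquad
D=2\nu\int_{\sO_\eta}|\bD(u)|^2+\frac1\alpha\int_{\Gamma\setminus\vp^{-1}(K(\eta))}|N|\,|u\circ\vp-v|^2 .
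\]
The solution space $\mathscr W$ consists of the paths $(u,\eta)$ on $[0,\infty)$ with the following properties. First, $\eta(t)\in\overline\sA$, $u(t)\in L^2(\sO_{\eta(t)})$, and with $v=\partial_t\eta$ we have $E\in L^\infty_{loc}$ and $D\in L^1_{loc}$. Second, for almost every $t$ we have $u_r=0$ on $\Sigma\setminus K(\eta)$ and
\begin{equation}\label{mass}
\int_{\sO_\eta}u\cdot\nabla f=\int_\Gamma (f\circ\vp)\,v\cdot N\qquad\text{for all }f\in C^1(\R^2)\text{ with }f=0\text{ on }\Gamma_{io}.
\end{equation}
This identity contains incompressibility and the first condition in \eqref{slip}. It also says that no fluid is created or lost at the contact set.

A \emph{test pair} for $\eta$ on $[0,T]$ is a pair $Q=(q,\psi)$ such that:
\begin{enumerate}
\item[(T1)] $q\in L^\infty H^1(\R^2)\cap H^1L^2(\R^2)$ and $\psi\in L^\infty H^2_0\cap H^1L^2(0,L)$;
\item[(T2)] $\dv q=0$ in a neighborhood of $\{(t,\bx):\bx\in\sO_{\eta(t)}\cup\gamma_{\eta(t)}\}$, $q_r=0$ on $\Sigma$, and $(q\circ\vp-\psi)\cdot N=0$ on $\Gamma$;
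\item[(T3)] the part of $K$ with $t\le T$ has an open neighborhood $\sN$ in which $\nabla q=0$, and $\psi=q\circ\vp$ at all $(t,s)\in[0,T]\times\partial\sO$ with $(t,\vp(t,s))\in\sN$.
\end{enumerate}
Condition (T3) is void before the first contact. After it, touching layers are translated together, so the weak formulation below asserts that the forces they exert on each other cancel.

For a smooth solution, Reynolds' transport theorem gives
\[
\frac{d}{dt}(U,Q)=(U,\partial_tQ)+\sR(\eta,U;Q)+((F_u,F_\eta),Q),
\]
where
\begin{equation}\label{R}
\begin{split}
\sR(\eta,U;Q)={}&\int_{\sO_\eta}\big(u\otimes u:\nabla q-2\nu\bD(u):\bD(q)\big)-\frac12\int_{\Gamma_{io}}(u\cdot\bn)(u\cdot q)\\
&-\frac1\alpha\int_\Gamma|N|\,(u\circ\vp-v)\cdot(q\circ\vp-\psi)-\langle\sL\eta,\psi\rangle+\sP(\eta;Q).
\end{split}
\end{equation}
The last term is the work of the pressure data, which we write without traces. Fix $\zeta_0\in C_c^\infty(\R)$ with $\zeta_0(0)=0$ and $\zeta_0(L)=1$, let $\pi=P_{in}+(P_{out}-P_{in})\zeta_0(z)$, and put
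\[
\sP(\eta;Q)=-\int_{\sO_\eta}q\cdot\nabla\pi+\int_\Gamma(\pi\circ\vp)\,\psi\cdot N .
\]
For a test pair, Green's formula shows that this equals $P_{in}\int_{\Gamma_{in}}q_z-P_{out}\int_{\Gamma_{out}}q_z$. Since $|\sO_\eta|\le C(1+\|\eta\|_{L^\infty})^2$, we have in every configuration
\begin{equation}\label{Pbound}
|\sP(\eta;U)|\le C|P(t)|(1+E).
\end{equation}

\subsection{Stochastic framework}
Let $W$ be a Wiener process in a separable Hilbert space $\mathfrak U$, with Cameron--Martin space $\mathfrak U_0$. We take $(F_u,F_\eta)\,dt=G(u,\eta)\,dW$, where $G=(G^f,G^s)$, and write $\|G\|$ for the Hilbert--Schmidt norm.

\begin{assm}\label{G}
For $\eta\in\overline\sA$ and $u\in L^2(\sO_\eta)$, the operator $G(u,\eta):\mathfrak U_0\to L^2(\sO_\eta)\times L^2(0,L)\subset\bL$ satisfies
\[
\|G(u,\eta)\|\le C(1+\|u\|_{L^2}+\|\eta\|_{H^2}).
\]
Moreover, $\|G(u_n,\eta_n)-G(u,\eta)\|\to0$ whenever $u_n\to u$ in $L^2(\R^2)$ and $\eta_n\rightharpoonup\eta$ in $H^2_0$.
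\end{assm}

Throughout, the initial data are deterministic: $\eta_0\in\sA$, and $U_0=(u_0,v_0)\in L^2(\sO_{\eta_0})\times L^2(0,L)$ satisfies \eqref{mass}.

\begin{defn}[{\bf Global martingale solution}]\label{defsol}
A global martingale solution of \eqref{fluid}--\eqref{slip} consists of a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\bP,W)$ satisfying the usual conditions, and progressively measurable processes $u,\eta$, such that:
\begin{enumerate}
\item Almost surely, $(u,\eta)\in\mathscr W$ and $\eta(0)=\eta_0$.
\item Let $M(t)=\int_0^tG(u,\eta)\,dW$. Almost surely, for every $T>0$, every test pair $Q$ for $\eta$ on $[0,T]$, and almost every $t\le T$,
\begin{equation}\label{weak}
(U(t),Q(t))=(U_0,Q(0))+\int_0^t\big[(U,\partial_tQ)+\sR(\eta,U;Q)\big]+(M(t),Q(t))-\int_0^t(M,\partial_tQ).
\end{equation}
\item For almost every $t$, with $E_0$ the energy of the initial data,
\begin{equation}\label{energy}
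\bE\Big[E(t)+\int_0^tD\Big]\le E_0+\bE\int_0^t\Big(\sP(\eta;U)+\frac12\|G(u,\eta)\|^2\Big).
\end{equation}
\end{enumerate}
\end{defn}

When $Q$ is adapted, the last two terms of \eqref{weak} add up to the It\^o integral $\int_0^t(Q,G\,dW)$.

\begin{remark}
In \cite{T24} the noise coefficient $(G_1,G_2)$ is Lipschitz and is given on $\sO$ through the harmonic ALE map $A$, with Jacobian $\det\nabla A$. Its Eulerian form is
\[
\Big(\big((\det\nabla A)^{-1}G_1(u\circ A,\eta)\big)\circ A^{-1},\ G_2(u\circ A,\eta)\Big).
\]
This satisfies Assumption \ref{G} after multiplication by a cut-off in $\eta$ that equals $1$ on the configurations allowed there. The test processes used in the proof in \cite{T24} are pull-backs of smooth solenoidal fields, and so they are test pairs. Thus the solutions obtained there are covered by our theorem. The solution space printed in \cite{T24} also lists $\eta\in H^1(0,T;H^1_0)$. The uniform estimates of that paper do not give this regularity, and we do not claim it.
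\end{remark}

\section{Galerkin scheme with a repulsive barrier}

\subsection{Definition of the scheme}
Let $n$ be large and $\Lambda=e^{n^2}$. Let $\mathcal X_n$ be the space of $\R^2$-valued trigonometric polynomials on $\mathbb T_n=\R^2/(2n\mathbb Z)^2$ with frequencies at most $\Lambda$. Let $\mathcal Y_n\subset H^2_0$ be spanned by the eigenfunctions of $\sL$ with eigenvalues at most $\Lambda$. We write $\Pi$ for the $L^2$-projection onto either space, and identify functions supported in $(-n,n)^2$ with functions on $\mathbb T_n$. By interpolation,
\begin{equation}\label{proj}
\|\psi-\Pi\psi\|_{L^2}\le C\Lambda^{-1/2}\|\psi\|_{H^2},\qquad \|\psi-\Pi\psi\|_{C^1}\le C\Lambda^{-1/8}\|\psi\|_{H^2}.
\end{equation}
Let $\rho_n$ be the convolution of $\rho|_{\mathcal Y_n}$ with a smooth probability density on $\mathcal Y_n$ supported in $\{\|\cdot\|_{C^1}\le n^{-3}\}$. Then $|\rho_n-\rho|\le Cn^{-3}$. Choose bounded continuous $P^n\to P$ in $L^1_{loc}$, and let $\sR^n,\sP^n$ be the corresponding forms.

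The constraints are measured by
\[
\Con_\eta Q=\big(\dv q,\ q_r,\ (q\circ\vp-\psi)\cdot N\big)\in L^2(\sO_\eta)\times L^2(\Sigma)\times H^{1/3}(0,L).
\]
As they will hold only approximately, we correct the convective term by
\[
\mathcal T(\eta,U;q)=\frac12\int_{\sO_\eta}(\dv u)\,u\cdot q+\frac12\int_{\Gamma_b}u_r\,u\cdot q-\frac12\int_\Gamma\big((u\circ\vp-v)\cdot N\big)\,(u\cdot q)\circ\vp .
\]
The unknowns are $\eta_n\in\sA\cap\mathcal Y_n$ and $U_n=(u_n,v_n)\in\mathcal X_n\times\mathcal Y_n$. We write $\vp_n,N_n,\gamma_n,\sO_n$ for the objects attached to $\eta_n$, and set $\bar u_n=1_{\sO_n}u_n$, $\bar U_n=(\bar u_n,v_n)$ and $G_n=G(\bar u_n,\eta_n)$. The barrier energy is $1/(n\rho_n(\eta_n))$, and its force is
\[
\sB_n(\psi)=\frac{\rho_n'(\eta_n)[\Pi\psi]}{n\,\rho_n(\eta_n)^2}.
\]
The scheme is $d\eta_n=v_n\,dt$ together with, for all $Q\in\mathcal X_n\times\mathcal Y_n$,
\begin{equation}\label{scheme}
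\begin{split}
d(\bar U_n,Q)=\big[&\sR^n(\eta_n,U_n;Q)+\sB_n(\psi)+\mathcal T(\eta_n,U_n;q)\\
&-e^{-n}(u_n,q)_{H^1(\mathbb T_n)}-e^{2n}\langle\Con_{\eta_n}U_n,\Con_{\eta_n}Q\rangle\big]dt+(Q,G_n\,dW).
\end{split}
\end{equation}
Initially $\eta_n(0)=\Pi\eta_0$ and $(\bar U_n(0),Q)=(U_0^n,Q)$, where $U_0^n=(1_{\sO_n(0)}u_0,v_0)$. Let $E_n$ and $D_n$ be the energy and dissipation of $(\bar U_n,\eta_n)$, augmented as follows:
\[
E_n=E+\frac1{n\rho_n(\eta_n)},\qquad D_n=D+e^{-n}\|u_n\|^2_{H^1(\mathbb T_n)}+e^{2n}\|\Con_{\eta_n}U_n\|^2 .
\]
Then $E_n(0)\le E_0+o(1)$. All processes are stopped at $\tau_n=\inf\{t:E_n(t)\ge n\}$.

\begin{lem}[{\bf Existence and uniform estimates}]\label{uniform}
For large $n$ the scheme has a probabilistically weak solution up to $\tau_n$. For all $T>0$ and $m\ge1$,
\[
\bE\Big[\sup_{[0,T]}E_n^m+\Big(\int_0^{T\wedge\tau_n}D_n\Big)^m\Big]\le C,
\]
where $C$ is independent of $n$ and depends on the initial data only through an upper bound for $E_0$.
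\end{lem}

\begin{proof}
A nonzero trigonometric polynomial cannot vanish on an open set, so the mass form $(\bar U,Q)$ is positive definite on $\mathcal X_n\times\mathcal Y_n$. By Green's formula it is smooth in $\eta$, and its derivative in the direction $v$ is $\int_\Gamma(v\cdot N)(u\cdot q)\circ\vp$. Hence \eqref{scheme} is a finite-dimensional It\^o equation for $\eta_n$ and the momentum $(\bar U_n,\cdot)$.

On $\{E_n\le n\}$ we have $\rho\ge n^{-2}/2$ and $\|\eta\|_{L^\infty}\le C\sqrt n$. This set is therefore compact, and the coefficients are continuous near it. After a cut-off they are bounded and continuous, so the martingale problem has a solution \cite[Theorem 6.1.7]{SV}. The representation theorem \cite[Theorem 8.2]{DZ} supplies $W$.

For $Q=U_n$, the two convective terms of \eqref{R} and $\mathcal T$ add up to $\frac12\int_\Gamma(v_n\cdot N_n)|u_n\circ\vp_n|^2$. In It\^o's formula for $E_n$ this cancels the derivative of the mass form. The It\^o correction is half the squared norm of an orthogonal projection of $G_n$. Thus
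\begin{equation}\label{ito}
dE_n+D_n\,dt\le\big(\sP^n(\eta_n;U_n)+\tfrac12\|G_n\|^2\big)dt+(\bar U_n,G_n\,dW).
\end{equation}
By \eqref{Pbound} the drift is at most $C(1+|P^n|)(1+E_n)$, and the stochastic integrand has norm at most $C(1+E_n)$. The Burkholder--Davis--Gundy and Gronwall inequalities conclude the proof.
\end{proof}

\subsection{Approximate solutions}
Let $M_n=(M_n^f,M_n^s)=\int_0^{\cdot\wedge\tau_n}G_n\,dW$. We also need the part of the noise that acts on one side of a given arc. By a \emph{rectangle} we mean a set $R=(-a,a)\times(-b,b)$, in positively oriented Cartesian coordinates $(x,y)$, whose vertices are rational points of the plane. By an \emph{arc} we mean a closed segment $J\subset\partial\sO$ that contains no corner and whose endpoints have rational arclength coordinates. Put
\[
F^{R,J}(\eta)=\{(x,y)\in R:\ (x,y')\in\vp(J)\text{ for some }y'\ge y\},\qquad
M_n^{R,J}=\int_0^{\cdot\wedge\tau_n}1_{F^{R,J}(\eta_n)}G_n^f\,dW .
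\]
Enumerate the pairs as $(R_j,J_j)$. For $T\in\mathbb N$ let
\[
A_{n,T}=\sup_{[0,T]}E_n+\int_0^{T\wedge\tau_n}D_n+\|M_n\|_{C^{1/3}\bL}+\sum_j2^{-j}\|M_n^{R_j,J_j}\|_{C^{1/3}L^2}.
\]
Lemma \ref{uniform} and Kolmogorov's criterion give $\sup_n\bE A_{n,T}<\infty$.

\begin{thm}[{\bf Almost sure convergence}]\label{skor}
Along a subsequence, the approximate solutions can be realized on one probability space, with Wiener processes $W_n$, so that almost surely, for all $T\in\mathbb N$ and $s<2$, we have $\sup_nA_{n,T}<\infty$ and
\[
W_n\to W\ \text{in }C([0,T];\mathfrak U),\qquad \eta_n\to\eta\ \text{in }C([0,T];H^s),\qquad \bar U_n\overset{*}{\rightharpoonup}U=(u,\partial_t\eta)\ \text{in }L^\infty\bL .
\]
There is a filtration satisfying the usual conditions for which $W$ is a Wiener process and $u,\eta$ are predictable.
\end{thm}

\begin{proof}
Let $(f_k)$ be dense in $L^2(\R^2)$. By the Arzel\`a--Ascoli theorem, the laws of
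\[
\Big(W,\ \eta_n,\ \big(\textstyle\int_0^\cdot(\bar u_n,f_k)\big)_k,\ (A_{n,T})_T\Big)
\]
are tight in the Polish space $C([0,\infty);\mathfrak U\times C^1[0,L]\times\R^{\mathbb N})\times\R^{\mathbb N}$. Skorohod's theorem and the transfer theorem \cite[Theorems 4.30 and 6.10]{Ka} give copies of the approximate solutions along which these variables converge almost surely. The copies solve the scheme, since this is a property of the law. The stated convergences follow from the bound on $A_{n,T}$.

We take the augmented filtration generated by $W$, $\eta$ and $\int_0^\cdot u$. The increments of $W_n$ are independent of the past of $(W_n,\eta_n,\int_0^\cdot\bar u_n)$, and this passes to the limit. Finally, $\lim_kk\int_{t-1/k}^tu$ is a predictable representative of $u$.
\end{proof}

A stochastic integral is almost surely constant on any interval on which its integrand vanishes. Applying this to rational intervals and rational balls, we obtain almost surely:
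\begin{equation}\label{local}
\parbox{0.86\textwidth}{the distributions $\partial_tM_n^{R,J}$ and $\partial_t(M_n^f-M_n^{R,J})$ vanish on every open subset of space-time on which the respective integrands vanish.}
\end{equation}

\emph{From now on, unless probabilities are mentioned, we fix $T\in\mathbb N$ and a sample point at which \eqref{local} and the conclusions of Theorem \ref{skor} hold.} The constants $c,C>0$ may depend on both, but not on $n$, which is always large. Then $\tau_n>T$, all the sets $\overline{\sO_n(t)}$ lie in one open ball $B$, and
\begin{equation}\label{bounds}
\rho(\eta_n)\ge\frac cn,\qquad \|u_n\|_{L^2H^1(\mathbb T_n)}\le Ce^{n/2},\qquad \|\Con_{\eta_n}U_n\|_{L^2(0,T)}\le Ce^{-n}.
\end{equation}
Moreover $\eta(t)\in\overline\sA$. On each compact subset of space-time that misses the limiting curve, $1_{\sO_n}=1_{\sO_\eta}$ for large $n$. The curve has zero area, so $u=0$ outside $\sO_\eta$ and $1_{\sO_n}\bD(u_n)\rightharpoonup1_{\sO_\eta}\bD(u)$ in $L^2L^2$.

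We shall use two elementary estimates for functions $w$ on $\mathbb T_n$:
\begin{equation}\label{trace}
\|1_{\sO_n}w\|_{H^{1/3}}\le C\|w\|_{H^1},\qquad \|w\circ\vp_n\|_{H^{1/3}(0,L)}\le Cn^{1/2}\|w\|_{H^{9/10}} .
\end{equation}
For the first, $\sO_n$ has bounded perimeter, so a translation by $h$ changes $1_{\sO_n}w$ by at most $|h|\|\nabla w\|_{L^2}+C|h|^{2/5}\|w\|_{L^{10}}$ in $L^2$. For the second, the preimage under $\vp_n$ of a ball of radius $\delta$ has length at most $Cn\delta$. Hence a Littlewood--Paley piece $w_j$ satisfies $\|w_j\circ\vp_n\|_{H^k}\le Cn^{1/2}2^{j(k+1/2)}\|w_j\|_{L^2}$ for $k=0,1$, and we interpolate and sum.

The next lemma removes the projection and the auxiliary terms from \eqref{scheme}. Put
\[
\|Q\|_*=\|q\|_{L^\infty H^1}+\|\partial_tq\|_{L^2H^{-1/4}}+\|\dv q\|_{L^2H^1}+\|\psi\|_{L^\infty H^2_0}+\|\partial_t\psi\|_{L^2L^2}.
\]
By interpolation,
\begin{equation}\label{interp}
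\|q\|_{H^{3/4}H^{1/16}}\le C\|q\|_{L^2H^1}^{1/4}\|q\|_{H^1H^{-1/4}}^{3/4}.
\end{equation}
Since $C^{1/3}\bL\subset H^{1/4}\bL$, duality in time gives
\begin{equation}\label{young}
\Big|\int_0^T(U_0^n+M_n,\partial_tQ)\Big|\le C\|Q\|_{H^{3/4}\bL}.
\end{equation}
This defines the left side whenever $\|Q\|_*<\infty$. The pairing $(\bar u_n,\partial_tq)$ is defined by \eqref{trace}.

\begin{lem}[{\bf Approximate weak formulation}]\label{consist}
Suppose that $\|Q\|_*<\infty$, that $q$ is supported in a fixed bounded set, that $Q(T)=0$, and that $\Con_{\eta_n}Q=0$ for almost every $t$. Then
\[
\Big|\int_0^T\big[(\bar U_n-U_0^n-M_n,\partial_tQ)+\sR^n(\eta_n,U_n;Q)+\sB_n(\psi)\big]\Big|\le Ce^{-n/3}\|Q\|_*+C\|q-\Pi q\|_{L^2H^1}.
\]
\end{lem}

\begin{proof}
By \eqref{scheme}, the functional $(\bar U_n-U_0^n-M_n,\cdot)$ on $\mathcal X_n\times\mathcal Y_n$ is absolutely continuous in time and vanishes at $t=0$. We may therefore test with $\Pi Q$ path by path. By \eqref{bounds}, \eqref{trace} and the embedding $H^{1/3}(0,L)\subset L^4$, the term $\mathcal T$ and the term with the factor $e^{-n}$ contribute at most $n^Ce^{-n/2}\|Q\|_*$.

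Let $Q'=(q',\psi')=Q-\Pi Q$. By \eqref{proj} and \eqref{interp},
\[
\|q'\|_{L^\infty H^{9/10}}+\|\partial_tq'\|_{L^2H^{-1/3}}+\|\dv q'\|_{L^2L^2}+\|\psi'\|_{L^\infty C^1}+\|Q'\|_{H^{3/4}L^2}\le C\Lambda^{-1/16}\|Q\|_* .
\]
Since $\Con_{\eta_n}\Pi Q=-\Con_{\eta_n}Q'$, the penalty term is at most $n^Ce^n\Lambda^{-1/16}\|Q\|_*$. It remains to replace $\Pi Q$ by $Q$ in the other terms. We have $(v_n,\partial_t\psi')=\langle\sL\eta_n,\psi'\rangle=\sB_n(\psi')=0$, and the viscous term changes by at most $C\|q'\|_{L^2H^1}$. In $\int_{\sO_n}u_n\otimes u_n:\nabla q'$ we integrate by parts. After that, \eqref{bounds}, \eqref{trace} and \eqref{young} bound every remaining error by $n^Ce^n\Lambda^{-1/16}\|Q\|_*$.
\end{proof}

We next describe the barrier force. Fix $t$ and abbreviate $\rho_n(\eta_n(t))$ to $\rho_n$. A triple $(\tilde\eta,s,s')$ is \emph{extremal} if $\|\tilde\eta-\eta_n(t)\|_{C^1}\le n^{-3}$ and $(s,s')$ minimizes $\varrho_{\tilde\eta}$. With $\tilde\vp=\mathrm{id}+\tilde\eta$ we attach to it the functional
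\[
\ell(\psi)=\bc\cdot\frac{\psi(s)-\psi(s')}{|s-s'|},\qquad \bc=\frac{\tilde\vp(s)-\tilde\vp(s')}{|\tilde\vp(s)-\tilde\vp(s')|}.
\]
If $s=s'\in\Gamma$ the differences are replaced by derivatives, and if $s=s'\in\Sigma$ we set $\ell=0$.

\begin{lem}\label{barrier}
We have $1/(n\rho_n)\le C$. For every extremal triple, both $\rho(\tilde\eta)$ and $\varrho_{\eta_n}(s,s')$ are at most $2\rho_n$. Taking the infimum over extremal triples,
\[
\sB_n(\psi)\ge\frac{\inf\ell(\psi)}{n\rho_n^2}-e^{-n}\|\psi\|_{H^2}\qquad\text{for all }\psi\in H^2_0 .
\]
\end{lem}

\begin{proof}
The first two claims follow from the energy bound and \eqref{rholip}. If the Lipschitz function $\rho|_{\mathcal Y_n}$ is differentiable at $\tilde\eta$, its derivative there equals that of $\eta\mapsto\varrho_\eta(s,s')$ for any minimizing pair, which is $\ell$. So $\rho_n'(\eta_n)[\Pi\psi]$ is an average of values $\ell(\Pi\psi)$. We conclude by \eqref{proj} and the bound $|\ell(\psi)|\le C\|\psi\|_{C^1}$.
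\end{proof}

\section{Compactness in the presence of contact}

The aim of this section is Theorem \ref{strong}, the strong convergence of $\bar u_n$. The sample point remains fixed, so the argument is deterministic.

\subsection{Compactness in space}
The constant in Korn's inequality may degenerate at contact. Instead we use only the identity $\partial_e(u\cdot e)=\bD(u)e\cdot e$, as in the theory of functions of bounded deformation.

\begin{lem}\label{lines}
Let $t\le T$, let $e$ be a unit vector, and let $l_\mu=\mu e^\perp+\R e$. Then
\begin{equation}\label{lineest}
\|u_n(t)\|^2_{L^2(\Gamma_{io})}+\int_\R\sup_{l_\mu}|\bar u_n(t)\cdot e|^2\,d\mu\le C(1+D_n(t)).
\end{equation}
Along any subsequence on which $D_n(t)$ is bounded, $\bar u_n(t)$ is precompact in $L^2(\R^2)$, and each limit $w$ satisfies
\begin{equation}\label{morrey}
\int_{B_\delta}|w|\le C_w\,\delta^{3/2}\qquad\text{for every ball $B_\delta$ of radius $\delta$.}
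\end{equation}
\end{lem}

\begin{proof}
The friction term and the energy give $\int_\Gamma|N_n||u_n\circ\vp_n|^2\le C(1+D_n)$. Follow the horizontal line from the inlet point $(0,r)$ until it first meets $\gamma_n$. If it meets the wall, then $|u_{n,z}(0,r)|^2$ is bounded by a multiple of $|u_n|^2$ at that point plus the integral of $|\bD(u_n)|^2$ over the segment. If it meets the outlet, the segment has length $L$, and we use the integral of $|u_n|^2+|\bD(u_n)|^2$ instead. Now integrate in $r$ and apply the area formula. The outlet is treated in the same way, and $u_{n,r}$ is controlled by the penalty. This bounds the first term in \eqref{lineest}.

For almost every $\mu$, each component of $l_\mu\cap\sO_n$ has an endpoint on the wall or on $\Gamma_{io}$. The same argument therefore bounds the second term. By the Cauchy--Schwarz inequality in $\mu$, the estimate \eqref{lineest} for two orthogonal directions implies \eqref{morrey}.

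Away from $\gamma_{\eta(t)}$, precompactness follows from the interior Korn inequality and Rellich's theorem. Let $\gamma^\delta$ be the closed $\delta$-neighborhood of $\gamma_{\eta(t)}$. The curve has finite length, so only countably many lines meet it in a set of positive length. Take $e$ parallel to none of them. The functions $\mu\mapsto\mathcal H^1(l_\mu\cap\gamma^\delta)$ are upper semicontinuous and decrease to $0$ as $\delta\to0$, so they converge uniformly by Dini's theorem. Hence, by \eqref{lineest}, $\int_{\gamma^\delta}|\bar u_n\cdot e|^2\to0$ uniformly along the subsequence. Two independent directions $e$ finish the proof.
\end{proof}

\subsection{Compactness in time}
A \emph{chart} is a triple $(I,R,J)$, consisting of a relatively open interval $I\subset[0,T]$ with rational endpoints, a rectangle and an arc, such that for all large $n$ and all $t\in I$:
\begin{itemize}
\item the $x$-component $\xi_n$ of $\vp_n$ satisfies $|\partial_s\xi_n|\ge c$ on $J$;
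\item $\vp_n(t,J)$ is a graph $y=g_n(t,x)$ over an interval containing $[-2a,2a]$, and $|g_n|\le b/4$ for $|x|\le a$;
\item the set $F_n(t)=R\cap\{y<g_n(t,x)\}$ is contained in $\sO_n(t)$.
\end{itemize}
We write $g$ and $F(t)$ for the limits. The functions $g_n$ are bounded in $L^\infty H^2\cap W^{1,\infty}L^2$. Korn's inequality holds uniformly on the sets $F_n(t)$: they are covered by boundedly many domains that are star-shaped with respect to balls of a fixed radius, and on such domains the constant depends only on that radius and the diameter \cite{KO}.

Other layers of the curve may lie in $R$ above the graph. Their parameters lie outside $J$, hence at distance at least $c$ from the parameters of the graph in $R$. By \eqref{bounds} and the Jordan curve theorem there is therefore a dry gap:
\begin{equation}\label{gap}
R\cap\{g_n<y<g_n+c/n\}\cap\overline{\sO_n(t)}=\emptyset .
\end{equation}

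A \emph{broken field} in a chart is a pair of vector fields $q^0\in C_c^\infty(\R^2\setminus\Sigma)$ and $q^1\in C_c^\infty(R)$ such that
\[
\dv q^1=0\ \text{ for }|y|\le b/2,\qquad \dv q^0+1_{\{y<0\}}\dv q^1=0\ \text{ in }B,\qquad q^1_r=0\ \text{ on }J\text{ if }J\subset\Sigma .
\]
We also allow $q^1=0$, with $I=[0,T]$ and no chart. The field $q^0$ acts on everything, whereas $q^1$ acts only on the arc $J$ and on the fluid below it. Accordingly, the \emph{momentum} of the broken field is
\[
X_n(t)=\int_{\sO_n}u_n\cdot q^0+\int_{F_n}u_n\cdot q^1+\int_\Gamma v_n\cdot\psi_n,\qquad
\psi_n=q^0\circ\vp_n+1_{J}\,q^1\circ\vp_n\ \text{ on }\Gamma .
\]

Recall Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi}: in a connected open set, a smooth compactly supported function with mean zero is the divergence of a smooth compactly supported field. The function $1_{\{y<0\}}\dv q^1$ is smooth and supported inside the fluid, and its integral can be compensated outside $B$. Since $\R^2\setminus\Sigma$ is connected, \emph{every $q^1$ satisfying the first and third conditions can be completed to a broken field.}

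\begin{lem}\label{momenta}
For every broken field, $(X_n)$ is precompact in $L^1(I)$.
\end{lem}

\begin{proof}
{\bf Step 1: The equation for $X_n$.} Let $g_n^\sharp$ be the mollification of $g_n$ in $x$ at scale $n^{-3}$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Set
\[
q_n=q^0+\chi\big(n^2(y-g_n^\sharp)\big)q^1,\qquad Q_n=(q_n,\psi_n).
\]
By \eqref{gap}, inside $R$ the cut-off equals $1$ near $\overline{F_n}$ and $0$ near the rest of $\overline{\sO_n}$. Hence $\psi_n=q_n\circ\vp_n$ on $\Gamma$ and $\Con_{\eta_n}Q_n=0$. On $\sO_n$ we have $\partial_tq_n=0$ and $|q_n|+|\nabla q_n|\le C$. Moreover, $\psi_n$ is bounded in $L^\infty H_0^2\cap W^{1,\infty}L^2$. Together with \eqref{lineest}, this shows that
\[
f_n=(v_n,\partial_t\psi_n)+\sR^n(\eta_n,U_n;Q_n)
\]
is bounded in $L^1(I)$.

Let $\vartheta$ be smooth and compactly supported in the interior of $I$. By \eqref{local} and \eqref{gap},
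\[
\int(M_n,\partial_t(\vartheta Q_n))=\int\vartheta'Z_n,\qquad
Z_n=(M_n^f,q^0)+(M_n^{R,J},q^1)+(M_n^s,\psi_n)-\int_{\inf I}^t(M_n^s,\partial_t\psi_n).
\]
The functions $Z_n$ are bounded in $C^{1/3}(I)$. The norm of $q_n$ in $W^{1,\infty}H^2$ is at most $n^C$. So Lemma \ref{consist} applies to $\vartheta Q_n$, with an error $o(1)\|\vartheta'\|_{L^2}$. This means that there are $\ep_n\to0$ in $L^2(I)$ with
\begin{equation}\label{Xeq}
\frac d{dt}(X_n-Z_n-\ep_n)=f_n+\sB_n(\psi_n).
\end{equation}
Suppose that $\sB_n(\psi_n)\ge-C$. Then $X_n-Z_n-\ep_n$ is the sum of a sequence bounded in $W^{1,1}(I)$ and a sequence of nondecreasing functions. The latter is bounded in $L^2(I)$, because $X_n$ is bounded. Helly's theorem then gives the assertion. By Lemma \ref{barrier}, it thus suffices to write any broken field as a difference of two broken fields that satisfy
\begin{equation}\label{open}
\ell(\psi_n)\ge-C\rho_n\qquad\text{for all $t\in I$ and all extremal triples.}
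\end{equation}

{\bf Step 2: Fields that open the gap.} Since $|\ell(\psi_n)|\le C$, we need only consider times at which $\rho_n\le\rho_*$, where $\rho_*>0$ is a small constant. As $q^0=0$ on $\Sigma$, we have $|\ell(q^0\circ\vp_n)|\le C\varrho_{\eta_n}(s,s')\le C\rho_n$. This settles the cases $q^1=0$ and $J\subset\Sigma$.

Let $J\subset\Gamma$. The same bound holds for $1_Jq^1\circ\vp_n$ if both or neither of $s,s'$ lie in $J$. By symmetry, the only remaining case is
\[
s\in J,\qquad s'\notin J,\qquad \vp_n(s)\in\supp q^1,
\]
and then the contribution is $\bc\cdot q^1(\vp_n(s))/|s-s'|$.

Let $\tilde\bn$ be the upward unit normal to the graph $\tilde\vp(J)$ at $\tilde\vp(s)$. The point $\vp_n(s')$ is within $C\rho_*$ of $\vp_n(s)$, so it lies in $R$. By \eqref{gap}, $\tilde\vp(s')$ lies above the graph $\tilde\vp(J)$. The slope of this graph oscillates by at most $C(\rho_*^{1/2}+n^{-3})$ on intervals of length $C\rho_*$, and hence $\bc\cdot\tilde\bn\le\frac12$. On the other hand, differentiating $\varrho_{\tilde\eta}(\cdot,s')$ at its minimum $s$ gives
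\[
|\bc\cdot\partial_s\tilde\vp(s)|\le\rho(\tilde\eta)\le2\rho_* .
\]
It follows that $|\bc+\tilde\bn|\le C\rho_*$. The slopes are bounded, so for small $\rho_*$ we obtain $-\bc\cdot e_y\ge c$, with $c$ depending only on the chart.

Choose $0\le\zeta\in C_c^\infty(-a,a)$ equal to $1$ on the projection of $\supp q^1$, and $\zeta_1\in C_c^\infty(-b,b)$ equal to $1$ on $[-b/2,b/2]$. Complete $\hat q^1=-\zeta(x)\zeta_1(y)e_y$ to a broken field $(\hat q^0,\hat q^1)$. For a large constant $A$, the contribution just computed is nonnegative for both $A(\hat q^0,\hat q^1)$ and $(q^0,q^1)+A(\hat q^0,\hat q^1)$. So both satisfy \eqref{open}.
\end{proof}

\subsection{Strong convergence}
Let $\sC$ be a connected component of $\sO_{\eta(t)}$. A \emph{chart of $\sC$} is a chart with $t\in I$ and $F(t)\subset\sC$. We call $\bx\in\partial\sC$ \emph{regular} if there are an open ball $V\ni\bx$ and finitely many charts of $\sC$ with $V\subset R_i$ such that $\sC\cap V$ is the disjoint union of the sets $F_i(t)\cap V$.

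\begin{lem}\label{geometry}
Every subsequence has a further subsequence along which the following holds. For all $t\le T$ and all components $\sC$ of $\sO_{\eta(t)}$, the irregular points of $\partial\sC$ form a compact set $\mathcal Z$ with $\mathcal H^{1/2}(\mathcal Z)=0$.
\end{lem}

\begin{proof}
Let $S(t)$ consist of the four corners of $\sO$ and the image of the closed set $S_0=\{z:\partial_z\vp(t,z)=0\}$. Divide $(0,L)$ into intervals $I_k$ of length $\delta$. If $I_k$ meets $S_0$, then $\operatorname{diam}\vp(I_k)\le\delta\int_{I_k}|\partial_z^2\vp|$. Summing over these intervals,
\[
\sum_k(\operatorname{diam}\vp(I_k))^{1/2}\le L^{1/2}\Big(\int_{\{\operatorname{dist}(z,S_0)\le\delta\}}|\partial_z^2\vp|\Big)^{1/2}.
\]
The right side tends to $0$, because $\partial_z^2\vp=0$ almost everywhere on $S_0$. Hence $\mathcal H^{1/2}(S(t))=0$.

A point $\bx\in\gamma_{\eta(t)}\setminus S(t)$ has finitely many preimages, since they are isolated. Choose the $y$-axis transversal to the tangents at all of them. Then there are an interval $I\ni t$ and a narrow rectangle $R\ni\bx$ such that, for large $n$ and at all times in $I$, the set $\gamma_n\cap R$ consists of $k$ graphs $g_n^1,\dots,g_n^k$ over $(-a,a)$. These graphs come from fixed arcs and satisfy $|g^j_n|\le b/4$. They are disjoint, so for each $n$ they are ordered, and the order is the same throughout $I$. Countably many such sets $I\times R$ cover all these points $(t,\bx)$. By a diagonal argument we may assume that in each of them the order is eventually independent of $n$. After relabeling, the limits satisfy
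\[
-b=:g^0<g^1\le\dots\le g^k<g^{k+1}:=b .
\]

Fix $t$ and $\sC$. The components of $R\setminus\gamma_{\eta(t)}$ are the \emph{cells}
\[
\{x_1<x<x_2,\ g^j<y<g^{j+1}\},
\]
where $(x_1,x_2)$ is a maximal interval on which $g^j<g^{j+1}$. If $|x_i|<a$, we call $(x_i,g^j(x_i))$ a \emph{tip} of the cell. A cell with two tips is a whole component of $\R^2\setminus\gamma_{\eta(t)}$, and there are at most $2(k+1)$ other cells. So $\sC\cap R$ consists of finitely many cells.

A point of $\partial\sC\cap R$ that is not a tip of one of these cells lies on the open upper or lower edge of each of them whose closure contains it. There the cell has positive thickness. As the order of the graphs is fixed, a small rectangle around the point gives a chart of $\sC$ for that cell; for a lower edge we rotate the coordinates by a half-turn. So the point is regular. Thus $\mathcal Z\setminus S(t)$ is countable. Regularity is an open condition, so $\mathcal Z$ is compact.
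\end{proof}

\begin{thm}[{\bf Strong convergence}]\label{strong}
We have $\bar u_n\to u$ in $L^2(0,T;L^2(\R^2))$. Moreover, $\int_\Gamma\beta v_n\to\int_\Gamma\beta v$ in $L^2(0,T)$ for every continuous function $\beta(t,z)$ that vanishes wherever $(t,\vp(t,z))\in K$.
\end{thm}

\begin{proof}
The weak limits are known, so it suffices to find a strongly convergent subsequence of any given subsequence. We first extract as in Lemma \ref{geometry}. There are countably many charts, the broken fields in each are separable in the supremum norm, and $|X_n|\le C(\|q^0\|_{L^\infty}+\|q^1\|_{L^\infty})$. By Lemma \ref{momenta} and a further extraction, for almost every $t$ \emph{all} the momenta defined at time $t$ converge.

Fix such a $t$. Take two subsequences along which $D_n(t)$ is bounded, $\bar u_n(t)$ converges strongly, and $v_n(t)$ converges weakly. Let $(u^*,v^*)$ be the difference of the two limits. We claim that
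\begin{equation}\label{claim}
u^*=0,\qquad v^*=0\ \text{ on }\Gamma\setminus\vp^{-1}(K(\eta(t))).
\end{equation}

The field $u^*$ vanishes outside $\sO_{\eta(t)}$, is solenoidal inside, and satisfies \eqref{morrey}. In each chart, the uniform Korn inequality gives $u^*\in H^1(F)$ and the convergence of the traces. Because of the penalty, on the graph we have $(u^*\circ\vp-v^*)\cdot N=0$ if $J\subset\Gamma$, and $u^*_r=0$ if $J\subset\Sigma$. Since the momenta converge, every broken field satisfies
\begin{equation}\label{orth}
\int u^*\cdot q^0+\int_Fu^*\cdot q^1+\int_\Gamma v^*\cdot\big(q^0\circ\vp+1_J\,q^1\circ\vp\big)=0 .
\end{equation}

{\bf Step 1: The difference is a potential flow.} Fix a component $\sC$. Taking $q^1=0$ and solenoidal $q^0\in C_c^\infty(\sC)$ in \eqref{orth}, we find that $u^*=\nabla h$ in $\sC$ for some function $h$.

In a chart of $\sC$ with $J\subset\Gamma$, take $q^0=0$ and $q^1=\nabla^\perp\phi$ with $\phi\in C_c^\infty(R)$. This gives
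\[
\int_J\big((h\circ\vp)N+v^*\big)\cdot(\nabla^\perp\phi)\circ\vp\,dz=0 .
\]
So the push-forward under $\vp$ of the measure $((h\circ\vp)N+v^*)\,dz$ on $J$ is a gradient in $R$. Its potential is constant on each side of the graph. Hence $(h\circ\vp)N+v^*=\mu N$ on $J\cap\vp^{-1}(R)$, for a constant $\mu$. If $J\subset\Gamma_{io}$, the same choice with $\partial_z\phi=0$ on $J$ shows that $h$ equals a constant $\mu$ on $J\cap R$. In both cases, for any broken field in the chart, the terms of \eqref{orth} that contain $q^1$ add up to $\int_F(\mu-h)\dv q^1$.

Now take two such charts of $\sC$, with constants $\mu_\pm$, and fields $q^1_\pm$ with $\int_{F_\pm}\dv q^1_\pm=\pm1$. One can take $\pm\zeta_1(y)\nabla^\perp\phi$, where $\phi=0$ near $x=-a$ and $\phi=1$ near $x=a$. Bogovski\u{\i}'s theorem gives $q^0\in C_c^\infty(\sC)$ with $\dv q^0=-\sum_\pm1_{F_\pm}\dv q^1_\pm$. Complete $q_+^1$ to a broken field $(q^0_+,q^1_+)$. Then $(q^0-q^0_+,q^1_-)$ is also a broken field. Adding the two identities \eqref{orth} yields $\mu_+=\mu_-$.

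We may therefore normalize $h$ so that $\mu=0$ in all these charts. On the graph of any chart of $\sC$ we then have
\begin{equation}\label{robin}
\begin{gathered}
v^*=-hN\ \text{ and }\ u^*\cdot\bn=-|N|h\quad\text{if }J\subset\Gamma,\\
h=0\quad\text{if }J\subset\Gamma_{io},\qquad\qquad u^*\cdot\bn=0\quad\text{if }J\subset\Gamma_b .
\end{gathered}
\end{equation}

{\bf Step 2: There is no flux through the irregular set.} Given $\ep>0$, cover $\mathcal Z$ by finitely many open balls whose radii satisfy $\sum\delta_i^{1/2}<\ep$. Let $\theta_i$ take values in $[0,1]$, vanish on the $i$-th ball, equal $1$ outside its double, and satisfy $|\nabla\theta_i|\le1/\delta_i$. Put $\theta=\min_i\theta_i$. By \eqref{morrey},
\[
\int|u^*||\nabla\theta|\le C\sum_i\delta_i^{1/2}\le C\ep .
\]
All points of $\partial\sC\cap\supp\theta$ are regular. With a partition of unity we may thus apply the divergence theorem in $\sC$ to $\theta\arctan(h)\,u^*$. By \eqref{robin} all the boundary terms are nonpositive, so
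\[
\int_\sC\frac{\theta\,|\nabla h|^2}{1+h^2}\le-\int_\sC\arctan(h)\,u^*\cdot\nabla\theta\le C\ep .
\]
Letting $\ep\to0$ gives $u^*=0$ in $\sC$. Then \eqref{robin} gives $v^*=0$ on the graph of every chart with $J\subset\Gamma$. Each point of $\Gamma\setminus\vp^{-1}(K(\eta(t)))$ belongs to such a chart, which proves \eqref{claim}.

{\bf Step 3: Conclusion.} Let $Y_n=(\bar u_n,\int_\Gamma\beta v_n)$, with values in $L^2(\R^2)\times\R^2$. By Lemma \ref{lines} and \eqref{claim}, for every $A>0$ and almost every $t$,
\[
1_{\{D_n(t)+D_m(t)\le A\}}\|Y_n(t)-Y_m(t)\|\to0\qquad\text{as }n,m\to\infty .
\]
The functions $Y_n$ are uniformly bounded, and the set $\{D_n+D_m>A\}$ has measure at most $C/A$. Hence $(Y_n)$ is a Cauchy sequence in $L^2(0,T)$.
\end{proof}

Near a point of the curve outside $K$, corners included, the sets $\sO_n(t)$ are subgraphs of uniformly Lipschitz functions. There $u_n$ is bounded in $L^2H^1$ by Korn's inequality. Interpolating, and using \eqref{trace} for an extension, we obtain locally away from $K$
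\begin{equation}\label{locconv}
\bar u_n\to u\ \text{ in }L^2(H^{1/4}\cap L^4),\qquad u_n\circ\vp_n\to u\circ\vp\ \text{ in }L^2L^4(\partial\sO).
\end{equation}
The identity \eqref{mass} and the condition $u_r=0$ follow from Green's formula on $\sO_n$ and \eqref{bounds}. Thus $(u,\eta)\in\mathscr W$ almost surely.

\section{Passing to the limit $n\to\infty$}

We begin with the stochastic integral. Theorem \ref{strong} and Assumption \ref{G} give $\int_0^T\|G_n-G(u,\eta)\|^2\to0$ almost surely. By \cite[Lemma 2.1]{DGT}, if Wiener processes converge uniformly in probability, and predictable integrands converge in probability in $L^2(0,T)$ for the Hilbert--Schmidt norm, then the stochastic integrals converge in probability in $L^2(0,T)$. After one more extraction, almost surely and for all $T$,
\begin{equation}\label{Mconv}
M_n\to M=\int_0^\cdot G(u,\eta)\,dW\qquad\text{in }L^2(0,T;\bL).
\end{equation}

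We fix again a sample point and $T\in\mathbb N$. Let $Q$ be a test pair for $\eta$ that vanishes for $t$ near $T$. We multiply $q$ by a smooth cut-off that equals $1$ near the closed fluid region and is supported where $\dv q=0$. Then $q$ has compact support and $\|Q\|_*<\infty$. It remains to adapt $Q$ to the approximate domains.

\begin{lem}[{\bf Approximate test functions}]\label{test}
There are $Q_n=(q_n,\psi_n)$, vanishing near $T$, with $\Con_{\eta_n}Q_n=0$ and $\|Q_n\|_*\le C$, such that:
\begin{enumerate}
\item $q_n-q$ is supported in a fixed compact set disjoint from $K$, and tends to $0$ in $L^2H^1$;
\item $\psi-\psi_n=\sum_i\lambda_n^i(t)\beta^i(z)$ is a finite sum, with fixed $\beta^i\in C_c^\infty(0,L)$ and with $\lambda_n^i\rightharpoonup0$ in $H^1(0,T)$. Each term is supported in a fixed compact set on which $(t,\vp(t,z))\notin K$.
\end{enumerate}
\end{lem}

\begin{proof}
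We use the product rule $H^{s_1}\cdot H^{s_2}\subset H^s$ in dimension $d$, valid for $0\le s\le\min(s_1,s_2)$ and $s<s_1+s_2-d/2$; see \cite{BH}.

For large $n$, the only constraint that $Q$ violates is $w_n\cdot N_n=0$, where $w_n=\psi-q\circ\vp_n$. The part of the space-time wall outside $\sN$ is compact. We cover it by finitely many sets $I\times R$ whose closures miss $K$ and in which $\dv q=0$. Each is either a chart in which $\gamma_n$ is a single graph, or a small neighborhood of one of the two upper corners. Let $(\theta_i)$ be a subordinate smooth partition of unity. By (T3), $w_n=\sum_i(\theta_i\circ\vp_n)w_n$ for large $n$. We correct each term separately and drop the index $i$.

{\bf Step 1: The defect in a chart.} Write $q=\nabla^\perp\phi$ in $I\times R$, with $\phi\in L^\infty H^2\cap H^1H^1$. Let $\hat\psi_n=\psi\circ\xi_n^{-1}$ and $\hat\theta_n=\theta(t,x,g_n)$. Since $N_n\,dz=(-\partial_xg_n,1)\,dx$, the defect $(\theta\circ\vp_n)\,w_n\cdot N_n\,dz$ equals $f_n\,dx$, where
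\[
f_n=\hat\theta_n\big(\hat\psi_n-q(t,x,g_n)\big)\cdot(-\partial_xg_n,1)
=\hat\theta_n\Big(\hat\psi_n\cdot(-\partial_xg_n,1)-\partial_x\big[\phi(t,x,g_n)\big]\Big).
\]
The functions $\hat\theta_n$ and $\hat\psi_n$ are bounded in $L^\infty H^2\cap H^1L^2$. For almost every $t$, they and $g_n$ converge in $H^{7/4}$. The composition $q(t,x,y+g_n)$ converges in $H^1$, so its trace $q(t,x,g_n)$ converges in $H^{1/2}$. By (T2), $f_n$ is bounded in $L^\infty H^{1/2}$ and tends to $0$ in $L^2H^{1/2}$.

Next, $(\partial_tg_n)\circ\xi_n=v_n\cdot N_n/\partial_z\xi_n$. The $H^{1/3}$ penalty and the trace theorem on $F_n$ show that
\begin{equation}\label{gt}
\partial_tg_n\ \text{ is bounded in }L^2H^{1/3}(-a,a).
\end{equation}
Therefore $\partial_t[\phi(t,x,g_n)]=\partial_t\phi+\partial_y\phi\,\partial_tg_n$ is bounded in $L^2H^{1/4}$. Differentiating the second expression for $f_n$, and using $L^1\subset H^{-3/4}$, we find that $\partial_tf_n$ is bounded in $L^2H^{-3/4}$.

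Choose a nonzero $0\le\beta\in C_c^\infty(J)$ whose support is mapped by $\vp_n$ into a fixed compact subset of $R$; this is possible if $I$ was taken short. Let
\[
\lambda_n=\frac{\int f_n\,dx}{\int\beta\,\partial_z\xi_n\,dz},\qquad k_n(t,x)=\int_{-a}^x\big(f_n-\lambda_n\,\beta\circ\xi_n^{-1}\big).
\]
The denominator equals $-\int\xi_n\partial_z\beta$, so it is uniformly Lipschitz in time, and it is bounded below. Thus $\lambda_n\rightharpoonup0$ in $H^1$. The functions $k_n$ are supported in a fixed compact subset of $I\times(-a,a)$. They are bounded in $L^\infty H^{3/2}\cap H^1H^{1/4}$ and tend to $0$ in $L^2H^{3/2}$.

{\bf Step 2: Extension.} We use a smoothing change of variables of the kind introduced by Beale \cite{Be}. Define
\[
\sE k(\cdot,y)=\exp\big(-\delta^2y^2(1-\partial_x^2)\big)k .
\]
By Plancherel's theorem, $\sE$ maps $H^s(\R)$ into $H^{s+1/2}(\R^2)$ for $s\ge0$, and $\|\partial_y\sE k\|_{L^\infty}\le C\delta\|k\|_{H^2}$. Let $\Theta\in C_c^\infty(R)$ equal $1$ on the part of the graphs above the supports of the $k_n$. Let $\tilde g_n$ be $g_n$ times a cut-off in $C_c^\infty(-a,a)$ that equals $1$ on the projection of $\supp\Theta$. For a small fixed $\delta$, the maps
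\[
\Phi_n(x,y)=\big(x,\ y+\sE\tilde g_n(x,y)\big)
\]
are uniformly bi-Lipschitz, with second derivatives bounded in $L^\infty L^4$. Put $\phi_n=\Theta\cdot(\sE k_n)\circ\Phi_n^{-1}$. Then $\phi_n(t,x,g_n)=k_n$, and $\phi_n$ is bounded in $L^\infty H^2$ and tends to $0$ in $L^2H^2$. Furthermore,
\[
\partial_t\phi_n=\Theta\cdot\Big(\sE\partial_tk_n-\frac{\partial_y\sE k_n}{1+\partial_y\sE\tilde g_n}\,\sE\partial_t\tilde g_n\Big)\circ\Phi_n^{-1}.
\]
The fraction is bounded in $L^\infty H^1$, and by \eqref{gt} the factor after it is bounded in $L^2H^{5/6}$. So $\partial_t\phi_n$ is bounded in $L^2H^{3/4}$. On the graph, $\nabla^\perp\phi_n\cdot(-\partial_xg_n,1)=\partial_xk_n$. Adding $(\nabla^\perp\phi_n,-\lambda_n\beta e_y)$ to $Q$ therefore removes this part of the defect, with the required bounds.

{\bf Step 3: The corners.} At $(0,1)$ we take $x=z$, $y=r-1$, and $a$ so small that $|\partial_xg_n|\le\frac12$ on $[0,a]$. We extend $g_n$ evenly and $f_n$ oddly in $x$. Since the wall is clamped, the bounds on $g_n$ persist. The bound on $\partial_tf_n$ persists as well, by even extension of $\phi(t,x,g_n)$.

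The $H^{1/2}$ bounds require an argument only for the odd extension of $q_r(t,x,g_n)$. Since $q_r=0$ on the inlet, Poincar\'e's inequality on circles gives $q_r/|(x,y)|\in L^\infty L^2$ near the corner. Multiply $q_r$ by a smooth function of the angle that equals $1$ on $\{y\le|x|\}$ and $0$ near the positive $y$-axis. The product lies in $L^\infty H^1$, agrees with $q_r$ on the graphs, and vanishes on $\{x=0\}$. Its odd extension is therefore in $L^\infty H^1$, and Step 1 applies.

Now $f_n$ has mean zero, so $\lambda_n=0$ and $k_n$ is even. With even cut-offs, $\phi_n$ is even in $x$. Hence the $r$-component of $\nabla^\perp\phi_n$ vanishes on the inlet. The corner $(L,1)$ is treated in the same way.
\end{proof}

\begin{remark}
The class of test pairs is rich. It contains $(q,q\circ\vp)$ for every smooth solenoidal $q$ compactly supported away from $K$ and $\Sigma$. It also contains pairs with a tangential jump. Indeed, in the limit \eqref{gt} improves to $\partial_tg\in L^2H^{1/2}$. So if $d$ is the second component of $\Phi^{-1}$, and $\theta$ is smooth and supported in the part of the chart where $\tilde g=g$, then $(\nabla^\perp(\theta d),0)$ is a test pair. Its trace on the wall is the tangential field $\theta\nabla^\perp d$.
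\end{remark}

\begin{thm}\label{limit}
The pair $(u,\eta)$ of Theorem \ref{skor} is a global martingale solution. For all $T>0$ and $m\ge1$,
\begin{equation}\label{moments}
\bE\Big[\|E\|_{L^\infty(0,T)}^m+\Big(\int_0^TD\Big)^m\Big]\le C,
\end{equation}
where $C$ depends on the initial data only through an upper bound for $E_0$.
\end{thm}

\begin{proof}
We apply Lemma \ref{consist} to the pairs $Q_n$ of Lemma \ref{test}. The error tends to $0$, because $q_n\to q$ in $L^2H^1$.

\emph{Time derivatives.} By \eqref{interp}, $Q_n\to Q$ in $H^{3/4}\bL$. So \eqref{young} and \eqref{Mconv} give
\[
\int_0^T(U_0^n+M_n,\partial_tQ_n)\to\int_0^T(U_0+M,\partial_tQ).
\]
Next, $\partial_t(q_n-q)\rightharpoonup0$ in $L^2H^{-1/4}$, with support away from $K$. Its pairing with $\bar u_n$ tends to $0$ by \eqref{locconv}. The pairing of $\partial_t(\psi_n-\psi)$ with $v_n$ tends to $0$ by the second assertion of Theorem \ref{strong}. Hence $\int(\bar U_n,\partial_tQ_n)\to\int(U,\partial_tQ)$.

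\emph{The form $\sR^n$.} By (T3), the functions $\nabla q_n$, $q_n|_\Sigma$ and $q_n\circ\vp_n-\psi_n$ vanish in a fixed neighborhood of $K$ or of its preimage. Elsewhere, \eqref{locconv} shows that $u_n\otimes u_n$ converges in $L^1L^2$, both in the bulk and on $\Gamma_{io}$. Since $q_n\overset*\rightharpoonup q$ in $L^\infty H^1$, the convective terms converge. The viscous, friction and elastic terms are pairings of a weakly and a strongly convergent sequence. The term $\sP^n$ converges because $P^n\to P$ in $L^1$ and $Q_n\to Q$ in $C([0,T];\bL)$.

\emph{The barrier.} By compactness there is $\rho_*>0$ with the following property. If $\varrho_{\eta(t)}(s,s')\le3\rho_*$, then $\vp(t,s)$ and $\vp(t,s')$ lie in one ball, contained in the section of $\sN$ at time $t$, on whose preimage $\psi_n=\psi$. By (T3), $\psi_n(t)$ is constant on that preimage. By Lemma \ref{barrier}, at times when $\rho_n\le\rho_*$ we thus have $\ell(\psi_n)=0$ for every extremal triple. At the other times $|\ell(\psi_n)|/(n\rho_n^2)\le C/n$. Applying Lemma \ref{barrier} to $\pm\psi_n$, we see that $\sB_n(\psi_n)\to0$ uniformly in time.

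We have shown that
\[
\int_0^T\big[(U-U_0-M,\partial_tQ)+\sR(\eta,U;Q)\big]=0
\]
for test pairs that vanish near $T$. For a test pair on an arbitrary interval $[0,T']$, we apply this to $\vartheta(t)Q$, where $\vartheta$ is smooth and vanishes near $T'$. This yields \eqref{weak}.

The bound \eqref{moments} follows from Lemma \ref{uniform}, weak lower semicontinuity and Fatou's lemma. To prove \eqref{energy}, integrate \eqref{ito} up to $t\wedge\tau_n$, take expectations, and average in $t$ against a nonnegative weight. The left side is lower semicontinuous. The integrals on the right converge almost surely, and they are uniformly integrable by Lemma \ref{uniform}.
\end{proof}

It remains to discuss the first contact time,
\[
T^*=\inf\{t\ge0:\ K(\eta(t))\ne\emptyset\}=\inf\{t\ge0:\ \rho(\eta(t))=0\}.
\]

\begin{lem}[{\bf The first contact time}]\label{collide}
The time $T^*$ is a stopping time, and for every $m$ we have $\bP(T^*\le t)\le C_mt^m$. On the other hand, for every $\ep>0$ there are initial data for which $\bP(T^*<\ep)>1-\ep$.
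\end{lem}

\begin{proof}
The process $\rho(\eta(t))$ is continuous and adapted. For $t\le1$, interpolation between $L^2$ and $H^2$ gives
\[
\|\eta(t)-\eta_0\|_{C^1}\le Ct^{1/4}\|E\|^{1/2}_{L^\infty(0,1)},\qquad \|\eta(t)-\eta_0\|_{L^\infty}\le Ct^{3/4}\|E\|^{1/2}_{L^\infty(0,1)} .
\]
By \eqref{rholip}, the event $\{T^*\le t\}$ forces $\|E\|_{L^\infty(0,1)}\ge c\rho(\eta_0)^2t^{-1/2}$. The first assertion now follows from \eqref{moments}.

For the second assertion, let $\mathcal S=[-1,0)\times[\frac14,\frac34]$. Start from a smooth embedded configuration in which a finger of fluid arches over the corner $(0,1)$ and hangs down to the left of the inlet, meeting $\mathcal S$ in $\{-\frac14<z<-\frac18\}$. In $\{z<0\}$, multiply $z$ by a smooth positive function of $r$ that equals $8d$ on $[\frac14,\frac34]$ and $1$ outside $[\frac18,\frac78]$. This produces configurations $\eta_0^d\in\sA$, bounded in $H^2$ as $d\to0$, whose fluid domain meets $\mathcal S$ in $\{-2d<z<-d\}$. Take a nonzero $0\le\zeta\in C_c^\infty(\frac14,\frac34)$. Give the fluid and the wall the initial velocity $\zeta(r)e_z$ in $\mathcal S$, and $0$ elsewhere. These data are compatible, their energy is bounded, and $\|v_0\|_{L^2}^2\ge c$, uniformly in $d$.

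By \eqref{moments} there is $A$, independent of $d$, such that
\[
\|E\|_{L^\infty(0,1)}+\int_0^1D+\|M\|_{C^{1/3}([0,1];\bL)}\le A
\]
with probability greater than $1-\ep$. We work on this event. Let $t_0$ be small and independent of $d$, and let $T<T^*\wedge t_0$. For $t\le T$, the part of the closed fluid region in $[-\frac34,0)\times\supp\zeta$ lies in $\{z\ge-2d-Ct^{3/4}\}$. Since $T<T^*$, it also stays at a positive distance from $\{z=0\}$. Choose $\chi\in C_c^\infty(-\frac34,0)$, with $0\le\chi\le1$, equal to $1$ near this part, and let $f=\chi(z)\zeta(r)$. Then $Q=(fe_z,(f\circ\vp)e_z)$ is a test pair on $[0,T]$. No derivative of $\chi$ enters \eqref{weak}, so
\[
(U(t),Q(t))\ge c-Ct^{1/3}.
\]
Now consider $Y(t)=\int_{\sO_{\eta(t)}}zf+\int_\Gamma(zf)\circ\vp$. We have $Y\le0$ and $Y(0)\ge-Cd$. By \eqref{mass},
\[
Y'=\int u\cdot\nabla(zf)+\int_\Gamma v\cdot\nabla(zf)\circ\vp\ge(U,Q)-C(d+t^{3/4})\ge\frac c2
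\]
if $d$ and $t_0$ are small. Hence $T\le Cd$. For small $d$ it follows that $T^*\le Cd<\ep$.
\end{proof}

Theorem \ref{limit} and Lemma \ref{collide} together give our main result.

\begin{thm}[{\bf Main result}]\label{main}
Let $\nu,\alpha>0$, let $P_{in},P_{out}\in L^1_{loc}([0,\infty))$, and let $G$ satisfy Assumption \ref{G}. Let $\eta_0\in\sA$ be any embedded configuration, and let $(u_0,v_0)\in L^2(\sO_{\eta_0})\times L^2(0,L)$ satisfy \eqref{mass}. Then the stochastic problem \eqref{fluid}--\eqref{slip} has a martingale solution on $[0,\infty)$ in the sense of Definition \ref{defsol}, and this solution satisfies the moment bounds \eqref{moments}.

Its first contact time $T^*$ is almost surely positive, with $\bP(T^*\le t)=O(t^m)$ for every $m$. On $[0,T^*)$ the wall is embedded, and \eqref{weak} holds for all pairs satisfying {\rm(T1)} and {\rm(T2)}.
\end{thm}

\begin{thebibliography}{99}

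\bibitem{Be} J.~T. Beale, \emph{Large-time regularity of viscous surface waves}, Arch. Ration. Mech. Anal. 84 (1984).

\bibitem{BH} A.~Behzadan and M.~Holst, \emph{Multiplication in Sobolev spaces, revisited}, Ark. Mat. 59 (2021).

\bibitem{BM26} D.~Breit and P.~R. Mensah, \emph{Strong transport noise prevents self-intersection in 2D fluid-structure interaction}, arXiv:2610.09811.

\bibitem{BMM} D.~Breit, P.~R. Mensah and T.~C. Moyo, \emph{Martingale solutions in stochastic fluid-structure interaction}, arXiv:2310.08519.

\bibitem{CGH21} J.-J. Casanova, C.~Grandmont and M.~Hillairet, \emph{On an existence theory for a fluid-beam problem encompassing possible contacts}, J. \'Ec. polytech. Math. 8 (2021); arXiv:1912.06396.

\bibitem{CGK} A.~\v{C}e\v{s}\'{\i}k, G.~Gravina and M.~Kampschulte, \emph{Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision}, arXiv:2212.00705.

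\bibitem{CKS26} A.~\v{C}e\v{s}\'{\i}k, M.~Kampschulte and S.~Schwarzacher, \emph{Fluid-structure interactions with Navier- and full-slip boundary conditions}, arXiv:2603.12030.

\bibitem{CN17} N.~V. Chemetov and \v{S}.~Ne\v{c}asov\'a, \emph{The motion of the rigid body in the viscous fluid including collisions. Global solvability result}, Nonlinear Anal. Real World Appl. 34 (2017).

\bibitem{CG26} Y.~Chen and H.~Gao, \emph{Compressible stochastic fluid-structure interaction with transport noise and Navier slip: a stochastic-flow approach}, arXiv:2609.23485.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam, \emph{Local martingale and pathwise solutions for an abstract fluids model}, Phys. D 240 (2011).

\bibitem{Galdi} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

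\bibitem{Ka} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{KMT} M.~Kampschulte, B.~Muha and S.~Trifunovi\'c, \emph{Global weak solutions to a 3D/3D fluid-structure interaction problem including possible contacts}, arXiv:2304.11809.

\bibitem{KSS} M.~Kampschulte, S.~Schwarzacher and G.~Sperone, \emph{Unrestricted deformations of thin elastic structures interacting with fluids}, arXiv:2206.08047.

\bibitem{KO} V.~A. Kondrat'ev and O.~A. Oleinik, \emph{Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities}, Russian Math. Surveys 43 (1988).

\bibitem{MR26} C.~M\^{\i}ndril\u{a} and A.~Roy, \emph{Existence of weak solutions for incompressible fluid-Koiter shell interactions with Navier slip boundary condition}, arXiv:2602.20016.

\bibitem{MC16} B.~Muha and S.~\v{C}ani\'c, \emph{Existence of a weak solution to a fluid-elastic structure interaction problem with the Navier slip boundary condition}, J. Differential Equations 260 (2016).

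\bibitem{SST02} J.~A. San Mart\'{\i}n, V.~Starovoitov and M.~Tucsnak, \emph{Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid}, Arch. Ration. Mech. Anal. 161 (2002).

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{T24} K.~Tawri, \emph{A stochastic fluid-structure interaction problem with the Navier slip boundary condition}, arXiv:2402.13303.

\bibitem{TC23} K.~Tawri and S.~\v{C}ani\'c, \emph{Existence of martingale solutions to a nonlinearly coupled stochastic fluid-structure interaction problem}, arXiv:2310.03961.

\bibitem{TW26} K.~Tawri and N.~Ward, \emph{Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition}, arXiv:2604.06362.

\end{thebibliography}

\end{document}
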